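\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{warning}[equation]{Warning}
\newtheorem{strategy}[equation]{Proof Strategy}
\newtheorem{overview}[equation]{Linear Overview}
\newtheorem{conventions}[equation]{Conventions}

\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Spctrun}{\Spc_{<\infty}}
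\newcommand{\comp}{_{\Sigma}^{\wedge}}
\newcommand{\Piet}{\Pi_{\infty}^{\text{\'et}}}

\title{\Large Profinite completions of products via the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The profinite completion of a product of two prospaces can differ from the product of their completions.
Haine proved that the two agree when both factors are built from profinite spaces by geometric realizations, retracts, and cofiltered limits.
We give a short proof of this theorem, which amounts to applying an exponential law twice.
The proof needs a hypothesis on only one of the factors, and it applies directly to shapes of coherent $\infty$-topoi.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Fix a set $\Sigma$ of primes.
A space is \emph{$\pi$-finite} if it is truncated, has finitely many components, and has finite homotopy groups.
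It is \emph{$\Sigma$-finite} if, in addition, every prime dividing the order of one of these groups lies in $\Sigma$.
Let
\[
	\Spc_{\Sigma} \subset \Spc_{\pi} \subset \Spctrun \subset \Spc
\]
be the $\infty$-categories of $\Sigma$-finite, $\pi$-finite, truncated, and all spaces.
Every prospace $X$ has a universal map $X \to X\comp$ to an object of $\Pro(\Spc_{\Sigma})$, its \emph{$\Sigma$-completion}.
For two prospaces $X$ and $Y$, the projections induce a map
\begin{equation}\label{eq:comparison}
	(X \times Y)\comp \longrightarrow X\comp \times Y\comp ,
\end{equation}
which can fail to be an equivalence even when $X$ and $Y$ are sets (Warning~\ref{warn:sets}).

For the set of all primes, Boavida de Brito, Horel, and Robertson showed that \eqref{eq:comparison} is an equivalence for connected spaces whose homotopy groups are good in Serre's sense \cite[Proposition 3.9]{BHR}.
Haine then found a criterion that makes no reference to homotopy groups.
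Let $\Pro(\Spctrun)'$ be the closure of $\Pro(\Spc_{\pi})$ under geometric realizations, retracts, and cofiltered limits, all formed in $\Pro(\Spctrun)$.

\begin{theorem}[{Haine \cite[Theorem 2.13]{Haine}; Corollary~\ref{cor:haine}}]\label{thm:haine}
The map \eqref{eq:comparison} is an equivalence for all $X,Y \in \Pro(\Spctrun)'$.
\end{theorem}

Haine's proof, the only one we know of, shows that geometric realizations are universal in both $\Pro(\Spctrun)$ and $\Pro(\Spc_{\Sigma})$.
It relies on the universality of finite colimits of prospaces, a connectivity argument for base change, and two results of Haine, Holzschuh, and Wolf: protruncation preserves limits, and $\Sigma$-completion of protruncated spaces is a locally cartesian localization \cite[Propositions 3.9 \& 3.18]{HHW}.

This note gives a proof that uses none of these ingredients and yields a stronger statement.
Call a prospace $X$ \emph{almost compact} if, for each $n$, the functor $\Map(X,-)$ preserves filtered colimits of $n$-truncated spaces.

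\begin{theorem}[Corollary~\ref{cor:prime} and Theorem~\ref{thm:main}]\label{thm:intro}
Every object of $\Pro(\Spctrun)'$ is almost compact.
If $X$ is almost compact, then \eqref{eq:comparison} is an equivalence for every prospace $Y$.
\end{theorem}

The \'etale homotopy type of a qcqs scheme is almost compact because the \'etale $\infty$-topos is coherent.
So Haine's application to schemes also follows, with no need to construct a resolution by profinite spaces (Example~\ref{ex:topoi}).

\begin{strategy}
If $X$ is almost compact and $K$ is a truncated space, there is an exponential law
\[
	\Map(X \times Y,K) \simeq \Map(X,\Map(Y,K)) .
\]
For $\Sigma$-finite $K$, the right side depends on $Y$ only through $Y\comp$.
So we may replace $Y$ by $Y\comp$ without changing the completion of the product.
Now comes the main point: $Y\comp$ is profinite, hence almost compact, whatever $Y$ was.
We can therefore exchange the factors and use the same law to replace $X$ by $X\comp$.

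The first assertion of Theorem~\ref{thm:intro} holds because a totalization of $n$-truncated spaces is a finite limit.
\end{strategy}

\begin{remark}[earlier work]
The exponential law is not new.
Hoyois observes in the proof of \cite[Proposition 2.11]{Hoyois} that the product of two prospaces is their composite as functors $\Spc \to \Spc$, provided that the outer functor preserves filtered colimits; see \cite{Lehner} for a recent account.
Barwick, Glasman, and Haine use the truncated version for profinite spaces, along with the almost compactness of $\pi$-finite spaces, in their discussion of profinite spatial d\'ecollages \cite{BGH}.
Lemmas~\ref{lem:profinite} and~\ref{lem:exponential} should be credited to these authors.
Lemma~\ref{lem:tot} is standard, and its dual also underlies \cite[\S1]{Haine}.
Localizing one factor at a time is familiar from Day's reflection theorem \cite{Day}, and the case of Theorem~\ref{thm:intro} with $X \in \Pro(\Spc_{\Sigma})$ follows from \cite[Proposition 3.18]{HHW}.

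Our contribution is the observation that almost compactness passes to all of $\Pro(\Spctrun)'$, and that two uses of the exponential law then prove the theorem.
We prove all of the lemmas below.
\end{remark}

\begin{overview}
Section~\ref{sec:compact} shows that the objects of $\Pro(\Spctrun)'$ are almost compact.
Section~\ref{sec:products} proves the exponential law, deduces Theorems~\ref{thm:haine} and~\ref{thm:intro}, and ends with examples.
\end{overview}

\begin{conventions}
We regard spaces as constant prospaces.
For a prospace $X$ and a space $K$, we abbreviate
\[
	X(K) := \Map_{\Pro(\Spc)}(X,K) .
\]
Filtered and cofiltered diagrams are small.
\end{conventions}

\section{Almost compactness}\label{sec:compact}

The aim of this section is Corollary~\ref{cor:prime}.
We start by listing the formal properties of prospaces that we use.

\begin{recollection}[{prospaces; see \cite[\S A.8.1]{SAG}}]\label{rec:pro}
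\leavevmode
\begin{enumerate}
	\item Every prospace is a cofiltered limit of spaces.
	For a cofiltered diagram of prospaces $(X_i)$ and a space $K$, we have
	\[
		(\lim_i X_i)(K) \simeq \colim_i X_i(K) .
	\]

	\item A functor $\Pro(\Spc)^{\mathrm{op}} \to \Spc$ that takes cofiltered limits of prospaces to filtered colimits is determined, up to natural equivalence, by its restriction to $\Spc^{\mathrm{op}}$.
	This is the universal property of $\Pro(\Spc)$.

	\item The full subcategories $\Pro(\Spc_{\Sigma})$, $\Pro(\Spc_{\pi})$, and $\Pro(\Spctrun)$ of $\Pro(\Spc)$ are closed under finite products and cofiltered limits.
	The full subcategory $\Spc$ is closed under finite products.
\end{enumerate}
Limits and filtered colimits of $n$-truncated spaces are $n$-truncated.
Hence, by (1), the space $X(K)$ is $n$-truncated whenever $K$ is.
\end{recollection}

\begin{definition}\label{def:compact}
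A prospace $X$ is \emph{almost compact} if, for every $n \geq 0$ and every filtered diagram $(K_{\alpha})$ of $n$-truncated spaces, the map
\begin{equation}\label{eq:compact}
	\colim_{\alpha} X(K_{\alpha}) \longrightarrow X(\colim_{\alpha} K_{\alpha})
\end{equation}
is an equivalence.
(For spaces, this is Lurie's notion of the same name \cite[\S7.2.4]{HA}.)
\end{definition}

Filtered colimits of spaces commute with finite limits \cite[Proposition 5.3.3.3]{HTT}.
We need the following consequence.

\begin{lemma}\label{lem:tot}
For each $n \geq 0$, the functor $\Tot$ preserves filtered colimits of cosimplicial $n$-truncated spaces.
\end{lemma}

\begin{proof}
The totalization of $A^{\bullet}$ can be computed after discarding the codegeneracies \cite[Lemma 6.5.3.7]{HTT}.
It is therefore the limit of the usual tower of partial totalizations of a semicosimplicial space:
\[
	T_0 = A^0 , \qquad T_m = T_{m-1} \times_{\Map(S^{m-1},A^m)} A^m .
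\]
If $A^m$ is $n$-truncated and $m \geq n+2$, then the diagonal $A^m \to \Map(S^{m-1},A^m)$ is an equivalence.
So $\Tot A^{\bullet} \simeq T_{n+1}$, naturally in $A^{\bullet}$, and $T_{n+1}$ is obtained from $A^{\bullet}$ by finitely many finite limits.
\end{proof}

\begin{lemma}\label{lem:closure}
Almost compactness is preserved by retracts, by cofiltered limits, and by geometric realizations formed in either $\Spc$ or $\Pro(\Spctrun)$.
\end{lemma}

\begin{proof}
For retracts, note that a retract of the equivalence \eqref{eq:compact} is an equivalence.
For cofiltered limits, use Recollection~\ref{rec:pro}(1) and the fact that colimits commute with colimits.

Let $X$ be the geometric realization of a simplicial object $X_{\bullet}$ with almost compact terms.
In either $\infty$-category, the universal property of $X$ gives $X(K) \simeq \Tot X_{\bullet}(K)$ for truncated $K$.
If $(K_{\alpha})$ is a filtered diagram of $n$-truncated spaces, then all of the spaces $X_m(K_{\alpha})$ are $n$-truncated, and \eqref{eq:compact} is the composite
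\[
	\colim_{\alpha} \Tot X_{\bullet}(K_{\alpha})
	\longrightarrow \Tot \colim_{\alpha} X_{\bullet}(K_{\alpha})
	\longrightarrow \Tot X_{\bullet}(\colim_{\alpha} K_{\alpha}) .
\]
The first map is an equivalence by Lemma~\ref{lem:tot}, and the second by hypothesis.
\end{proof}

\begin{lemma}\label{lem:profinite}
Profinite spaces are almost compact.
\end{lemma}

\begin{proof}
By closure under cofiltered limits, it is enough to treat an $m$-truncated $\pi$-finite space $A$.
We induct on $m \geq 0$.
If $m = 0$, then $A$ is a finite set and $A(K) = K^A$ is a finite product, which commutes with filtered colimits.

If $m > 0$, choose a finite set $S$ and a map $S \to A$ that is surjective on $\pi_0$.
Then $A$ is the geometric realization in $\Spc$ of the \v{C}ech nerve of this map \cite[Corollary 7.2.1.15]{HTT}.
Each term $S \times_A \cdots \times_A S$ is a finite disjoint union of finite products of loop spaces of $A$, so it is $\pi$-finite and $(m-1)$-truncated.
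The inductive hypothesis and Lemma~\ref{lem:closure} show that $A$ is almost compact.
\end{proof}

Together, Lemmas~\ref{lem:closure} and~\ref{lem:profinite} give:

\begin{corollary}\label{cor:prime}
Every object of $\Pro(\Spctrun)'$ is almost compact. \qed
\end{corollary}

\section{Completing one factor at a time}\label{sec:products}

We now prove the exponential law and apply it to each factor of a product in turn.

\begin{lemma}[exponential law]\label{lem:exponential}
Let $X$ be an almost compact prospace and let $K$ be a truncated space.
There is an equivalence
\[
	(X \times Y)(K) \simeq X(Y(K)) ,
\]
natural in the prospace $Y$.
\end{lemma}

\begin{proof}
Both sides take cofiltered limits in $Y$ to filtered colimits.
For the left side, this holds by Recollection~\ref{rec:pro}(1), since $X \times (-)$ preserves cofiltered limits.
For the right side, say $K$ is $n$-truncated.
Then $(\lim_j Y_j)(K)$ is the filtered colimit of the $n$-truncated spaces $Y_j(K)$, and $X(-)$ preserves this colimit.

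By Recollection~\ref{rec:pro}(2), it remains to give a natural equivalence when $Y$ is a space.
Write $X$ as a cofiltered limit of spaces $X_i$.
The exponential law in $\Spc$ gives
\[
	(X \times Y)(K)
	\simeq \colim_i \Map(X_i \times Y,K)
	\simeq \colim_i \Map(X_i,Y(K))
	\simeq X(Y(K)) ,
\]
naturally in $Y$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be prospaces, and assume that $X$ is almost compact.
Then the map $(X \times Y)\comp \to X\comp \times Y\comp$ is an equivalence.
\end{theorem}

\begin{proof}
We must show that the composite
\[
	X \times Y \longrightarrow X \times Y\comp \longrightarrow X\comp \times Y\comp
\]
is a $\Sigma$-completion.
Its target lies in $\Pro(\Spc_{\Sigma})$, and every object of $\Pro(\Spc_{\Sigma})$ is a limit of $\Sigma$-finite spaces.
So it suffices to show that both arrows become equivalences on mapping into any $\Sigma$-finite space $K$.

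The prospace $X$ is almost compact by assumption, and $Y\comp$ is almost compact by Lemma~\ref{lem:profinite}.
Applying Lemma~\ref{lem:exponential} to each of them identifies the two induced maps with
\[
	X\bigl(Y\comp(K)\bigr) \longrightarrow X\bigl(Y(K)\bigr)
	\qquad\text{and}\qquad
	Y\comp\bigl(X\comp(K)\bigr) \longrightarrow Y\comp\bigl(X(K)\bigr) .
\]
These are equivalences, because $Y\comp(K) \to Y(K)$ and $X\comp(K) \to X(K)$ are equivalences by the universal property of $\Sigma$-completion.
\end{proof}

Haine's theorem is the case of the next result in which $Y$ also lies in $\Pro(\Spctrun)'$.

\begin{corollary}\label{cor:haine}
If $X \in \Pro(\Spctrun)'$, then \eqref{eq:comparison} is an equivalence for every prospace $Y$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:prime}, Theorem~\ref{thm:main} applies to $X$.
\end{proof}

In practice it is often easiest to check almost compactness directly.
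We end with two such cases and a non-example.

\begin{example}[spaces of finite type]
Let $X$ be a CW complex with finitely many cells in each dimension.
On $n$-truncated spaces, $\Map(X,-)$ agrees with the functor corepresented by the $(n+1)$-skeleton of $X$, which is a finite complex.
Hence $X$ is almost compact.
In particular, if $G$ is a group of type $F_{\infty}$ and $H$ is any group, then
\[
	\mathrm{B}(G \times H)\comp \simeq (\mathrm{B}G)\comp \times (\mathrm{B}H)\comp .
\]
\end{example}

\begin{example}[shapes and \'etale homotopy types]\label{ex:topoi}
The shape of an $\infty$-topos $\mathcal{X}$ is the prospace given by $\Pi_{\infty}(\mathcal{X})(K) = \Gamma_{*}\Gamma^{*}(K)$, where $\Gamma^{*}$ is the constant sheaf functor and $\Gamma_{*}$ is the global sections functor.
The functor $\Gamma^{*}$ preserves colimits and $n$-truncated objects.
If $\mathcal{X}$ is coherent, then $\Gamma_{*}$ preserves filtered colimits of $n$-truncated objects for every $n$ \cite[Proposition A.2.3.1]{SAG}.
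So the shape of a coherent $\infty$-topos is almost compact.

The \'etale $\infty$-topos of a qcqs scheme $X$ is coherent \cite[Proposition 3.7.3]{BGH}.
Hence, for an arbitrary scheme $Y$, the map
\[
	\bigl(\Piet(X) \times \Piet(Y)\bigr)\comp \longrightarrow \Piet(X)\comp \times \Piet(Y)\comp
\]
is an equivalence.
This extends \cite[Corollary 2.16 \& Example 2.17]{Haine}, which treat two spectral $\infty$-topoi and two qcqs schemes, respectively.
\end{example}

\begin{warning}\label{warn:sets}
The hypothesis of Theorem~\ref{thm:main} cannot be dropped, as the following well-known example shows (compare \cite[Remark 3.10]{BHR}).
Take $X = Y = \mathbb{N}$.
A function $\mathbb{N} \times \mathbb{N} \to \{0,1\}$ that extends to $\mathbb{N}\comp \times \mathbb{N}\comp$ factors through a product of two finite quotients of $\mathbb{N}$.
The indicator function of the diagonal does not.
\end{warning}

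\end{document}
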